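\documentclass[11pt]{article}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{oq}{Open Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ED}{\operatorname{ED}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Ex}{\mathbb{E}}

\title{How Simple Can Approximate Edit Distance\\ with Preprocessing Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goldenberg, Rubinstein and Saha showed that if two strings of length $n$ are preprocessed separately in $\tO(n^2)$ time, their edit distance can then be approximated within a factor $7+o(1)$ in $n^{1.5+o(1)}$ time. We give a short proof of this theorem. It uses one random sample of windows from each string and one lemma about finding a path in a grid. It needs no degree estimation, no low-skew mappings and no concentration bounds.

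The proof gives the following bounds:
\begin{description}
\item[With preprocessing] Factor $7+o(1)$, preprocessing time $\tO(n^{1.75})$ and query time $\tO(n^{1.5})$.
\item[Without preprocessing] Factor $3+o(1)$ in time $\tO(n^{1.6})$, by dropping one of the two samples.
\end{description}
\end{abstract}

\section{Introduction}

The edit distance $\ED(A,B)$ counts the fewest single-character insertions, deletions and substitutions that turn a string $A$ into a string $B$. Dynamic programming finds it in quadratic time, and under SETH the exponent cannot be lowered~\cite{BI18}. Constant-factor approximations in truly subquadratic time were found first for quantum algorithms~\cite{BEGHS18} and then for classical ones~\cite{CDGKS18}, and many refinements followed~\cite{And20,BR20,KS20,AN20,DKK26,Gor26}.

When every string takes part in many comparisons, it makes sense to prepare the strings ahead of time. Goldenberg, Rubinstein and Saha~\cite{GRS20} formalized this as follows. A \emph{preprocessing} algorithm sees one string at a time and stores some data. A \emph{query} algorithm then has random access to two strings and to their stored data. The main and most involved theorem of~\cite{GRS20} is a $(7+o(1))$-approximation for arbitrary strings, with $\tO(n^2)$ preprocessing time and $n^{1.5+o(1)}$ query time.

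\textbf{We give a short, self-contained proof of this theorem.} Apart from textbook data structures, the only outside result we use is the Landau--Vishkin algorithm for small edit distance. We work on a word RAM in which a character fits in a word, and $\tO(\cdot)$ hides powers of $\log n$.

\subsection*{Contributions.}

\begin{description}
\item[Approximation with preprocessing] For all $A,B\in\Sigma^n$, we approximate $\ED(A,B)$ within a factor $7+O(1/\log n)$, with probability at least $1-1/n$, in $\tO(n^{7/4})$ preprocessing time and $\tO(n^{3/2})$ query time (Theorem~\ref{thm:main}). This is the theorem of~\cite[Section~5]{GRS20}, with a smaller preprocessing exponent and with logarithmic factors in place of $n^{o(1)}$.
\item[Approximation without preprocessing] Changing one step gives the factor $3+o(1)$ of~\cite[Section~6]{GRS20} in $\tO(n^{8/5})$ time (Theorem~\ref{thm:three}). This time bound also follows from~\cite{DKK26}.
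\end{description}
We do not revisit the small-distance algorithms or the hardness results of~\cite{GRS20}.

\subsection*{More context on the proof}

\begin{table}[ht]
\centering
\caption{Selected approximation algorithms for edit distance}
\label{tab:known}
\smallskip
\begin{tabular}{|l|l|l|l|}
\hline
Source & Preprocessing & Time & Factor\\ \hline
\cite{CDGKS18} & none & $\tO(n^{12/7})$ & $O(1)$\\ \hline
\cite{GRS20} & none & $n^{1.6+o(1)}$ & $3+o(1)$\\ \hline
\cite{DKK26}, \textbf{Theorem~\ref{thm:three}} & none & $\tO(n^{1.6})$ & $3+o(1)$\\ \hline
\cite{GRS20} & $\tO(n^2)$ & $n^{1.5+o(1)}$ & $7+o(1)$\\ \hline
\textbf{Theorem~\ref{thm:main}} & $\tO(n^{1.75})$ & $\tO(n^{1.5})$ & $7+o(1)$\\ \hline
\cite{AN20} & none & $O(n^{1+\delta})$ & $O_\delta(1)$\\ \hline
\cite{OAI26} & none & $n^{1+o(1)}$ expected & $1+\delta$, any fixed $\delta>0$\\ \hline
\end{tabular}
\end{table}

\paragraph{Ideas that we borrow}
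Cutting the strings into windows and comparing them through the triangle inequality is due to~\cite{BEGHS18}. The split into dense and sparse windows, and the chaining of certified pairs, come from~\cite{CDGKS18}. From~\cite{GRS20} we take the window lengths, the use of cheap tests at small thresholds, and the route of length $2+1+4$ behind the factor $7$. Random pivots are the ``centers'' of Andoni~\cite{And20}, and our count of what they miss resembles the bound on bunches in~\cite{TZ05}. Searching near earlier matches at shrinking distances appears in~\cite{And20,BR20,GRS20}. Inward rounding of endpoints is also used in~\cite{DKK26}, and the restriction to a band of diagonals goes back to~\cite{Ukk85}.

\paragraph{Where the proof gets shorter}
The sparse search of~\cite{GRS20} needs \emph{each} window that it samples to have few close partners. Testing all the windows would be too slow. That algorithm therefore estimates degrees on the fly, with an adaptive stopping rule, and returns to its dense subroutine at every level of a recursion. Its analysis also has to convert the optimal alignment into a monotone mapping of low skew.

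Our search (Lemma~\ref{lem:path}) samples cells of the comparison table instead of windows, so its cost depends only on the \emph{total} number of close pairs. Two independent samples bound this total (Lemma~\ref{lem:few}). The dense step thus runs once per threshold, before the search, and no degree is ever estimated. A skewed part of the alignment is just a run of unmarked cells on a path and needs no separate treatment. These two lemmas are the new part of the argument.

\paragraph{Other routes}
Andoni's simplified algorithm~\cite{And20} and its descendants~\cite{DKK26,Gor26} achieve factors of $3$ or slightly more, but their exponents are at least $1.6$, so they do not give the theorem (see Table~\ref{tab:known}). The factor in~\cite{AN20} is a constant depending on the exponent, and is not claimed to be $7$. A recent preprint of OpenAI~\cite{OAI26} gives an almost-linear approximation scheme, which asymptotically supersedes the other bounds in the table, including ours. Its proof is far longer, and combines precision sampling, iterated refinement and entropy-regularized online prediction. Our contribution is the simplicity of the argument.

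\subsection{Open problems}

Our dense step looks up one distance inside $A$ and one inside $B$, so it needs both strings to be prepared.
\begin{oq}
Is there a comparably short proof of a small constant factor with $\tO(n^{1.5})$ query time when only one string is preprocessed?
\end{oq}

\section{Two Standard Tools}

\begin{fact}[Small edit distance~\cite{LV88,LV89}]\label{fact:lv}
A string of length $N$ can be indexed deterministically in $\tO(N)$ time so that, for any two of its substrings $u,v$ (given by their endpoints) and any integer $s\ge1$, the value $\min\{\ED(u,v),s+1\}$ can be computed in $O(s^2)$ time.
\end{fact}

The index is a suffix tree that answers longest-common-prefix queries. Each phase of our algorithm builds its own index: for $A$, for $B$, or for the concatenation $AB$.

The second tool is an inequality. Sample each element of a set $X$ independently with probability $\min\{1,p\}$, where $p>0$. The sample is empty with probability at most $e^{-p|X|}$, so
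\begin{equation}\label{eq:miss}
|X|\cdot\Pr[\text{no element of $X$ is sampled}]\;\le\;|X|\,e^{-p|X|}\;\le\;1/p .
\end{equation}

\section{Finding a Mostly Marked Path}\label{sec:path}

Consider a grid with $m\ge1$ rows and $w$ columns in which an unknown set $S$ of cells is \emph{marked}. A \emph{probe} reveals whether one cell is marked. Distances between cells are measured in the $\ell_\infty$ norm. A \emph{path} is a sequence of distinct cells in which consecutive cells are at distance $1$. Put $R=1+\lfloor\log_2 m\rfloor$.

\begin{lemma}[Path search]\label{lem:path}
For $\lambda\ge1$, Algorithm~\ref{alg:search} makes $O(\lambda w+R\lambda^2|S|)$ probes in expectation and spends $O(Rmw)$ further time. If $P$ is any fixed path with at least $m$ cells, at most $D$ of them unmarked, then the expected number of marked cells of $P$ that are not returned is at most
\[
R\,\bigl(2D/\lambda+|P|\,e^{-\lambda/2}\bigr).
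\]
\end{lemma}

\begin{algorithm}[ht]
\caption{$\textsc{Search}(\lambda)$}\label{alg:search}
\DontPrintSemicolon
\For{$L=2^{R-1},\dots,4,2,1$}{
  Sample every cell independently with probability $\min\{1,\lambda/L\}$.\;
  In the first round, probe all the sampled cells. In later rounds, probe those within distance $6L$ of a hit of the previous round.\;
  The probed cells that are marked are the \emph{hits} of this round.\;
}
\Return the hits of the last round\;
\end{algorithm}

\begin{proof}
\emph{Complexity.} The first round has $L>m/2$, so it makes at most $2\lambda w$ probes in expectation. Consider a later round $L$. The previous round has at most $\lambda|S|/(2L)$ hits in expectation. Each of them has $O(L^2)$ cells within distance $6L$, and each such cell is freshly sampled with probability at most $\lambda/L$. This gives $O(\lambda^2|S|)$ expected probes. One breadth-first search per round finds the cells near previous hits in $O(mw)$ time.

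\emph{Correctness.} For each $L$, cut $P$ into consecutive \emph{$L$-pieces} of at least $L$ and fewer than $2L$ cells. This is possible because $|P|\ge m\ge L$. An $L$-piece \emph{fails} if none of its marked cells is sampled in round $L$.

Let $z$ be a marked cell of $P$ that lies in no failed piece. For each $L$, pick a marked cell $z_L$ that is sampled in round $L$ and lies in the $L$-piece of $z$. It is within distance $2L$ of $z$. Hence, after the first round, $z_L$ is within distance $6L$ of $z_{2L}$, and by induction every $z_L$ is a hit of round $L$. The $1$-pieces are single cells, so $z=z_1$ is returned.

It remains to count the marked cells in failed $L$-pieces. By~\eqref{eq:miss}, a piece with $q$ marked cells contributes at most $qe^{-\lambda q/L}\le L/\lambda$ in expectation. The pieces with $q\ge L/2$ together contribute at most $|P|e^{-\lambda/2}$. Every other piece has more than $L/2$ unmarked cells, so there are at most $2D/L$ of them, and together they contribute at most $2D/\lambda$. Summing over the $R$ rounds finishes the proof.
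\end{proof}

\section{General edit distance, $7+o(1)$-approx}\label{sec:main}

\paragraph{Organization of this section}
After an overview (Subsection~\ref{sub:overview}), we define the windows (Subsection~\ref{sub:windows}) and recall how to combine bounds on their distances (Subsection~\ref{sub:chain}). Subsections~\ref{sub:pre} and~\ref{sub:query} give the two phases and their analysis.

\subsection{High Level Description}\label{sub:overview}

We cut $A$ into windows of length $d\approx n^{1/4}$. For each distance threshold $s$, we look for pairs of an $A$-window and a $B$-window at distance at most $s$. The stored distances and the triangle inequality dispose of some of the $A$-windows, at the price of a factor $7$. The remaining $A$-windows take part in only $\tO(n)$ close pairs, and we hand them to Algorithm~\ref{alg:search}.

Write $k=\ED(A,B)$. An optimal alignment traces a path with $O(k/s)$ unmarked cells. Each marked cell that we miss costs $O(d)$ edits, so we take $\lambda$ slightly larger than $d/s$. A probe takes about $s^2$ time. The search therefore takes about $\lambda^2\cdot n\cdot s^2\approx nd^2\approx n^{3/2}$ time, whatever the threshold.

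\subsection{Decomposition into Windows}\label{sub:windows}

\paragraph{Parameters.}
Let $d=\lceil n^{1/4}\rceil$. Appending the same characters to both strings preserves their distance, so we may assume that $t=n/d$ is an integer. Let $\eps=1/\lceil\log_2 n\rceil$. We assume that $n$ is large enough for $\eps\le1/4$. The \emph{scales} are the integers obtained from $1$ by iterating $s\mapsto\lceil(1+\eps)s\rceil$. The algorithm uses the $O(\eps^{-2})$ scales $s\le d$.

\paragraph{Windows and cells.}
Strings are indexed from $0$, and windows are identified by their positions. The set $\cA$ consists of the windows $a_i=A[id,(i+1)d)$ for $0\le i<t$. For a scale $s\le d$, let
\[
\cB_s=\bigl\{B[x,y)\;:\;0\le x\le y\le n,\ \ x\text{ and }y\text{ are multiples of }\lceil\eps s\rceil,\ \ |y-x-d|\le s\bigr\}.
\]
Each start $x$ allows $O(1/\eps)$ ends $y$, so $|\cB_s|=\tO(n/s)$.

For integers $0\le i<t$ and $|j|\le t/\eps$, the \emph{cell} $(i,j)$ of scale $s$ consists of the pairs $(a_i,b)$ such that $b\in\cB_s$ starts in $[id+js,\;id+(j+2)s)$. A pair that lies in some cell is a \emph{candidate}. A candidate $(a,b)$ with $\ED(a,b)\le s$ is a \emph{close pair}. A cell holds $O(\eps^{-2})$ candidates and a candidate lies in at most two cells. In particular, each scale has $\tO(t^2)$ candidates.

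\paragraph{The optimal alignment.}
For the analysis, fix an optimal alignment. It cuts $B$ into consecutive, possibly empty, substrings $u_i=B[y_i,y_{i+1})$ whose costs $c_i=\ED(a_i,u_i)$ sum to $k$. The \emph{shifts} $\delta_i=y_i-id$ satisfy
\begin{equation}\label{eq:shift}
\delta_0=0,\qquad |\delta_{i+1}-\delta_i|=\bigl||u_i|-d\bigr|\le c_i .
\end{equation}
Thus $|\delta_i|\le k$. At every scale with $\eps k/t\le s\le d$, the cell $(i,\lfloor\delta_i/s\rfloor)$ therefore exists. We call it the \emph{true cell} of $a_i$.

\begin{lemma}[Rounding]\label{lem:round}
Let $s$ be a scale with $\eps k/t\le s\le d$, and suppose that $c_i\le(1-2\eps)s$. Then removing at most $2\eps s$ characters from the ends of $u_i$ leaves a window $u_i^s\in\cB_s$ such that $(a_i,u_i^s)$ is a close pair in the true cell of $a_i$.
\end{lemma}
\begin{proof}
Round both endpoints of $u_i$ inward to multiples of $\lceil\eps s\rceil$. Each moves by less than $\eps s$. They do not cross, since $|u_i|\ge d-c_i\ge2\eps s$. The result is within distance $c_i+2\eps s\le s$ of $a_i$, so its length is within $s$ of $d$ and it belongs to $\cB_s$. Its start lies in $[id+\delta_i,\;id+\delta_i+\eps s)$, which puts the pair in the true cell.
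\end{proof}

\subsection{Reduction to certifying pairs of windows}\label{sub:chain}

A \emph{certificate} is a triple $(a,b,c)$ of an $A$-window, a $B$-window and a \emph{value} $c\ge\ED(a,b)$. A \emph{chain} is a sequence of certificates in which, in both strings, each window starts no earlier than the previous one ends. Its \emph{cost} is the sum of its values plus the number of characters of $A$ and $B$ outside its windows.

\begin{lemma}[Chaining]\label{lem:chain}
Every chain costs at least $k$. Given $N$ certificates, a cheapest chain can be found in $\tO(n+N)$ time.
\end{lemma}
\begin{proof}
Editing each $a$ into its $b$, deleting the rest of $A$ and inserting the rest of $B$ turns $A$ into $B$. This proves the first claim. The cost of a chain is $2n$ minus the sum of the \emph{gains} $|a|+|b|-c$ of its certificates. Process the $A$-windows from left to right. The best gain of a chain ending in $(a,b,c)$ is $|a|+|b|-c$ plus the best gain of a possibly empty chain that uses earlier $A$-windows and ends in $B$ no later than $b$ starts. The latter is one query to a prefix-maximum tree indexed by the positions of $B$.
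\end{proof}

\subsection{The preprocessing phase}\label{sub:pre}

We do the following for every scale $s\le d$, comparing windows by Fact~\ref{fact:lv}. A string whose role is not known in advance is prepared for both roles.

\paragraph{Preprocessing $A$.}
Make each window of $\cA$ a \emph{seed} independently with probability $1/s$. For every seed $a'$ and every $a\in\cA$, store whether $\ED(a,a')\le2s$. The expected time is $O((t/s)\cdot t\cdot s^2)=O(n^2/d)$.

\paragraph{Preprocessing $B$.}
Make each window of $\cB_s$ a \emph{pivot} independently with probability $p=1/d$. For every pivot $b'$ and every $b\in\cB_s$, store whether $\ED(b',b)\le4s$. The expected time is $O(p|\cB_s|^2s^2)=\tO(pn^2)$.

\medskip\noindent
Over all scales, each string takes $\tO(n^{7/4})$ expected time.

\subsection{The query phase}\label{sub:query}

The query runs Step A, then Steps B and C for every scale $s\le d$, and finally Step D.

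\subsubsection*{A: Small distance}
Use Fact~\ref{fact:lv} to test whether $k\le t/\eps$. If so, output $k$ and stop. From now on, $t<\eps k$.

\subsubsection*{B: Dense windows}
Test every candidate that consists of a seed and a pivot. Call $a\in\cA$ \emph{covered} if some seed $a'$ with $\ED(a,a')\le2s$ forms a close pair with a pivot $b'$. For each covered $a$, fix one such pair $(a',b')$, and issue the certificate $(a,b,7s)$ for every candidate $(a,b)$ with $\ED(b',b)\le4s$.

\paragraph{Approximation:}
These certificates are valid, since the route $a,a',b',b$ has length at most $2s+s+4s$. Moreover, every close pair $(a,b)$ with $a$ covered receives one, since the route $b',a',a,b$ has length at most $s+2s+s$.

\paragraph{Complexity:}
Each candidate is tested with probability $1/(sd)$, and a test takes $O(s^2)$ time. After keeping one close pivot for each seed that has one, the rest is $\tO(t^2)$ table lookups. The expected time is $\tO(t^2)$.

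\medskip
Let $Z_s$ be the number of close pairs whose $A$-window is not covered.

\begin{lemma}[Few close pairs remain]\label{lem:few}
$\Ex[Z_s]\le t/p+s|\cB_s|=\tO(n)$.
\end{lemma}
\begin{proof}
Call $a\in\cA$ \emph{dense} if it forms a close pair with some pivot. Apply~\eqref{eq:miss} to the set of close partners of each $a$. It shows that the expected number of close pairs whose $A$-window is not dense is at most $t/p$.

Now condition on the pivots. For $b\in\cB_s$, let $X_b$ be the set of dense windows that form a close pair with $b$. Any two windows of $X_b$ are within distance $2s$, so if $X_b$ contains a seed, then all of $X_b$ is covered. By~\eqref{eq:miss}, the expected number of uncovered windows in $X_b$ is at most $s$. Summing over $b$ gives the second term.
\end{proof}

\subsubsection*{C: Sparse windows}
If some windows are uncovered, arrange their cells in a grid. The rows are the uncovered windows in their order along $A$, numbered consecutively. The columns are the integers $j$ with $|j|\le t/\eps$. A cell is marked if it contains a close pair, and we probe it by testing all its candidates, in $\tO(s^2)$ time. Run Algorithm~\ref{alg:search} with
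\[
\lambda=\frac{d}{\eps^4s},
\]
and issue the certificate $(a,b,s)$ for every close pair $(a,b)$ in a returned cell.

\subsubsection*{D: Output}
Output the cost of a cheapest chain of the certificates issued at all scales.

\begin{lemma}[Time complexity]\label{lem:time}
The query takes $\tO\bigl(t^2+td^2+d^2\max_s\Ex[Z_s]\bigr)$ expected time.
\end{lemma}
\begin{proof}
The grid of Step C has at most $t$ rows, $\tO(t)$ columns and at most $2Z_s$ marked cells. By Lemma~\ref{lem:path}, its probes take expected time
\[
\tO\bigl(s^2(\lambda t+\lambda^2\,\Ex[Z_s])\bigr)=\tO\bigl(td^2+d^2\,\Ex[Z_s]\bigr).
\]
All the other work, including the chaining of $\tO(t^2)$ certificates, takes $\tO(n+t^2)$ expected time. Finally, $n\le td^2$ and there are $\tO(1)$ scales.
\end{proof}

Step B satisfies the hypothesis of the next lemma with $\alpha=7$. Section~\ref{sec:three} will use $\alpha=3$.

\begin{lemma}[Approximation]\label{lem:approx}
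Let $\alpha\ge3$ be a constant. Suppose that, at every scale $s\le d$, each close pair with a covered $A$-window receives a certificate of value $\alpha s$. Then the output lies between $k$ and $(\alpha+O(\eps))k+3dM$, where $M\ge0$ is a random variable with $\Ex[M]=O(\eps k/d)$.
\end{lemma}
\begin{proof}
If Step A stops, take $M=0$. Otherwise, Lemma~\ref{lem:chain} gives the lower bound. For the upper bound, let $s_i$ be the least scale, possibly larger than $d$, with $(1-2\eps)s_i\ge c_i+\eps k/t$. By minimality, and since $t<\eps k$,
\[
\sum_i s_i\le\sum_i\Bigl(\frac{1+\eps}{1-2\eps}\,(c_i+\eps k/t)+1\Bigr)=(1+O(\eps))k .
\]
If $s_i\le d$, Lemma~\ref{lem:round} gives a close pair $(a_i,u_i^{s_i})$ of scale $s_i$. Call $i$ \emph{lost} if this pair receives no certificate at that scale, and let $M$ be the number of lost indices.

\emph{A cheap chain.} Take the certificates of the pairs that are not lost. They form a chain, because $u_i^{s_i}$ lies inside $u_i$. Each of these indices contributes at most $(\alpha+2\eps)s_i$ to its cost, counting the characters removed from $u_i$. Every other index contributes $d+|u_i|\le2d+s_i$. This is at most $3s_i$ if $s_i>d$, and at most $3d$ if $i$ is lost. The chain therefore costs at most $(\alpha+2\eps)\sum_is_i+3dM$.

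\emph{Few indices are lost.} Fix a scale $s$ with $\eps k/t\le s\le d$, and condition on the outcome of Step B. If $i$ is lost and $s_i=s$, then $a_i$ is uncovered, and its true cell is marked but is not returned in Step C.

We join the true cells of all the uncovered windows into a path $P$. If $a_i$ and $a_{i'}$ are consecutive uncovered windows, we insert between their true cells the cells of the row of $a_i$ whose columns lie strictly between $\lfloor\delta_i/s\rfloor$ and $\lfloor\delta_{i'}/s\rfloor$. There are at most $|\delta_{i'}-\delta_i|/s$ such cells, so by~\eqref{eq:shift} we insert at most $k/s$ cells in all. By Lemma~\ref{lem:round}, the true cell of $a_i$ is unmarked only if $c_i>(1-2\eps)s\ge s/2$, which holds for at most $2k/s$ indices. Thus $P$ visits every row and has at most $3k/s$ unmarked cells.

By Lemma~\ref{lem:path}, the expected number of lost indices with $s_i=s$ is at most
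\[
O(1/\eps)\cdot\Bigl(\frac{6k}{s\lambda}+|P|\,e^{-\lambda/2}\Bigr)=O(\eps^3k/d).
\]
The second term is negligible here because $\lambda\ge(\log_2n)^4$, $|P|=\tO(t^2)$ and $k\ge1$. Summing over the $O(\eps^{-2})$ scales gives $\Ex[M]=O(\eps k/d)$.
\end{proof}

The main theorem now follows by repetition.

\begin{theorem}[Approximation with preprocessing]\label{thm:main}
There is a randomized algorithm that preprocesses $A,B\in\Sigma^n$ separately, with independent randomness, in $\tO(n^{7/4})$ time, and then answers a query in $\tO(n^{3/2})$ time. The answer is never below $\ED(A,B)$. With probability at least $1-1/n$, it is at most $(7+O(1/\log n))\ED(A,B)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:few} and~\ref{lem:time}, the expected query time is $\tO(t^2+nd^2)=\tO(n^{3/2})$. Abort the preprocessing of either string, or the query, if it exceeds eight times our bound on its expected time. Apply Markov's inequality to these three running times and to $M$. With probability at least $1/2$, nothing is aborted and $dM=O(\eps k)$. In that case the output is at most $(7+O(\eps))k$, by Lemma~\ref{lem:approx}.

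Run $\lceil\log_2n\rceil$ independent copies of the whole scheme and return the least output, or $n$ if every copy aborts. No output is below $k$, and all the copies fail with probability at most $1/n$.
\end{proof}

\begin{remark}
An edit sequence within the same bound is obtained by aligning the pairs of the chain, in $O(td^2)$ more time. Also, if $\tO(n^2)$ preprocessing time is allowed, the preprocessing can be deterministic: store the comparisons for all pairs of windows, and draw the seeds and pivots during the query.
\end{remark}

\section{Without preprocessing: $3+o(1)$-approx in $\tO(n^{1.6})$ time}\label{sec:three}

\begin{theorem}[Approximation without preprocessing]\label{thm:three}
Given $A,B\in\Sigma^n$, one can compute in $\tO(n^{8/5})$ time a number that is never below $\ED(A,B)$ and, with probability at least $1-1/n$, is at most $(3+O(1/\log n))\ED(A,B)$.
\end{theorem}
\begin{proof}
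Take $d=\lceil n^{1/5}\rceil$ and $p=1/d^2$, use no seeds, and replace Step B as follows. Sample the pivots, compare each of them with all of $\cB_s$ at threshold $2s$, and test every candidate that contains a pivot. This takes $\tO(pn^2+pt^2s^2)=\tO(t^2)$ expected time. Call $a$ covered if it forms a close pair with a pivot. For each covered $a$, fix one such pivot $b'$, and issue $(a,b,3s)$ for every candidate $(a,b)$ with $\ED(b',b)\le2s$.

By the triangle inequality, these certificates are valid and include every close pair with a covered $A$-window. So Lemma~\ref{lem:approx} applies with $\alpha=3$. The first paragraph of the proof of Lemma~\ref{lem:few} gives $\Ex[Z_s]\le t/p=td^2$. The proof of Lemma~\ref{lem:time} is unchanged, so the expected time is $\tO(t^2+td^4)=\tO(n^{8/5})$. Abort and repeat as in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
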